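\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\adj}{adj}

\title[A short construction of breathers on the necklace graph]{A short construction of breather solutions for a cubic Klein-Gordon equation on the necklace graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of Maier's breather solutions on the necklace graph. It consists in maximizing one quadratic form on the unit sphere of $L^{4/3}$. Nontrivial time-periodic, exponentially localized solutions are obtained for all parameters in Maier's theorem. The amplitude bound $\mathcal O(\eps)$ is proved under the spectral gap condition on which the original proof rests. We show that this condition holds for only one of the stated parameter pairs. For the others the amplitude bound remains unproved.
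\end{abstract}

\maketitle

\section{Introduction}

Periodic metric graphs are among the simplest media whose spectrum has gaps, cf.\ \cite{BK}. On the necklace graph, Pelinovsky and Schneider \cite{PS} found small standing waves of the nonlinear Schr\"odinger equation. Real-valued, time-periodic and spatially localized solutions of wave equations, called breathers, are harder to obtain, since every harmonic of the frequency may resonate with the spectrum. In homogeneous one-dimensional media they are exceptional \cite{SK,Den,GGSZ}. For suitable periodic coefficients they were constructed by Blank, Chirilus-Bruckner, Lescarret and Schneider \cite{BCLS} through spatial dynamics, and by Hirsch and Reichel \cite{HR} and Henninger, Ohrem and Reichel \cite{HOR} through indefinite functionals.

Two constructions are known on the necklace graph. Maier \cite{M} combines a discrete center manifold reduction with the homoclinic orbits of \cite{PS} and a reversibility argument. Maier, Reichel and Schneider \cite{MRS} use the Bloch transform, embedding theorems and the Nehari-Pankov manifold, for edges of equal length. The second approach covers all power nonlinearities, but it gives neither small amplitude nor exponential decay. In this note existence, regularity, decay and amplitude are all derived from one pointwise bound for a Green's function.

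\subsection{Statement of the problem}

Let $k,l$ be positive odd integers and put
\[
\omega=k/2,\qquad L=l\pi,\qquad P=L+\pi .
\]
The necklace graph consists of links $[nP,nP+L]$, $n\in\Z$, joined by pairs of semicircles, both parametrized by $[nP+L,(n+1)P]$. On its edges we study
\begin{equation}\label{KG}
\partial_t^2u=\partial_x^2u-(\omega^2+\eps^2)u+u^3 ,
\end{equation}
with Kirchhoff conditions at the vertices. A function which agrees on the upper and lower semicircles is regarded as a function of $x\in\R$. With $p=1$ on the links and $p=2$ on the semicircles, the Kirchhoff conditions then read
\begin{equation}\label{Kir}
u\ \text{ and }\ p\,\partial_xu\ \text{ are continuous in }x .
\end{equation}
A solution is called classical if it is $C^2$ in $(t,x)$ up to the ends of each edge. The monodromy matrix of $-v''=\lambda v$ with \eqref{Kir} has the trace
\begin{equation}\label{trace}
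D(\lambda)=\tfrac94\cos\bigl(P\sqrt\lambda\bigr)-\tfrac14\cos\bigl((L-\pi)\sqrt\lambda\bigr),
\end{equation}
cf.\ Appendix \ref{app}. The reduction to a planar system in \cite[Section 4]{M} requires the higher harmonics to lie in spectral gaps, which is the following condition.

\begin{hyp}\label{gap}
$\abs{D((m^2-1)\omega^2)}>2$ for every odd $m\geq3$.
\end{hyp}

\subsection{The main theorem}

Throughout, $c$ and $C$ denote positive constants depending only on $k$ and $l$.

\begin{thm}\label{main}
For all positive odd $k,l$ and all sufficiently small $\eps>0$, equation \eqref{KG} with Kirchhoff conditions has a real classical solution $u\not\equiv0$, symmetric in the upper and lower semicircles, such that
\begin{itemize}
\item[i)] $u(t+2\pi/\omega,x)=u(t,x)$ for all $t,x\in\R$,
\item[ii)] $\lim_{\abs x\to\infty}e^{\beta\abs x}\max_t\abs{u(t,x)}=0$ for every $0<\beta<\eps$.
\end{itemize}
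If Hypothesis \ref{gap} holds, then in addition
\begin{itemize}
\item[iii)] $c\eps\leq\sup\abs u\leq C\eps$, and $2\pi/\omega$ is the minimal period of $u$.
\end{itemize}
\end{thm}

\begin{rem}\label{scope}
Properties i) and ii) contain the two itemized conclusions of \cite[Theorem 1.1]{M}, for all parameters allowed there. That theorem also asserts frequency $\omega$ and amplitude $\mathcal O(\eps)$ for all odd $k,l$, because Hypothesis \ref{gap} is taken to hold for all of them. However, the limit argument in \cite[Section 4.1]{M} verifies it only for large $m$, and Proposition \ref{res} below shows that it holds if and only if $k=l=1$. For example, $k=3$, $l=1$, $m=3$ gives $D(18)\approx-0.146$.

Thus we recover the whole of \cite[Theorem 1.1]{M} wherever its proof applies. For $(k,l)\neq(1,1)$ we fall short of its wording: we prove i) and ii), but not iii). We doubt that iii) is true for these parameters, cf.\ Section \ref{disc}.
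\end{rem}

\subsection{Outline of the proof}

On odd harmonics the linear part of \eqref{KG} has an inverse $G$, whose $m$-th Fourier mode has a kernel bounded by $C(\abs m\eps)^{-1}e^{-\eps\abs{x-y}}$. We maximize $\langle Gf,f\rangle$ on the unit sphere of $L^{4/3}$. If $\Lambda$ is the maximum and $f$ a maximizer, then $w=\Lambda^{-1/2}f^{1/3}$ solves $w=G(w^3)$. Under Hypothesis \ref{gap} one test function gives $\Lambda\geq c\eps^{-3/2}$, and hence $\abs w\leq C\eps^{-5/4}\Lambda^{-3/2}\leq C\eps$. We need no invariant manifold, limiting pulse, spectral decomposition or Palais-Smale sequence.

The underlying ideas are known. The dual variational method was used for vibrating strings in \cite{BCN} and for periodic Schr\"odinger equations in \cite{AL}. Closest to our setting, Mandel and Scheider \cite{MS} applied it to breathers in higher dimensions with a localized nonlinearity, assembling $G$ mode by mode and proving positivity with a concentrated test function. Our compactness step is an instance of Lions' principle \cite{Lions}. Proving smallness at a band edge by a wide test function is familiar from the work of Heinz, K\"upper and Stuart \cite{HKS}. The passage to a large odd multiple of $\omega$ is taken from \cite{MRS}. No result of these papers is used in the proof.

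Section \ref{spec} fixes the frequency and Section \ref{inv} introduces $G$. The maximization problem is solved in Section \ref{max}, and Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{disc} discusses the resonant parameters. Appendix \ref{app} contains the Floquet theory.

\section{Spectral situation}\label{spec}

\subsection{The Green's function in a gap}

The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{green}
Let $\lambda\geq-1$ and $\abs{D(\lambda)}=2\cosh\kappa$ with $\kappa>0$. There is a real continuous function $g$ with $g(x,y)=g(y,x)=g(x+P,y+P)$ and
\[
\abs{g(x,y)}\leq\frac{C}{\kappa\sqrt{1+\abs\lambda}}\,e^{-\kappa\abs{x-y}/P}
\]
which has the following property. If $f$ is bounded and continuous up to the ends of each edge, then $v(x)=\int_\R g(x,y)f(y)p(y)\,dy$ is the only solution of $-v''-\lambda v=f$ with \eqref{Kir} for which $v$ and $v'$ are bounded. Moreover, $\sup\abs{v'}\leq C\kappa^{-2}\sup\abs f$.
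\end{lem}

\subsection{Choice of the frequency}

We look for $u(t,x)=w(\Omega t,x)$ with $w=\sum_{m\text{ odd}}w_m(x)e^{imt}$, where $\Omega$ is an odd multiple of $\omega$. Then \eqref{KG} becomes
\begin{equation}\label{modes}
-w_m''-\lambda_mw_m=(w^3)_m,\qquad\lambda_m=m^2\Omega^2-\omega^2-\eps^2 .
\end{equation}
Let $0<\eps\leq1/10$. We distinguish two cases.
\begin{itemize}
\item[(A)] If $k=l=1$, we take $\Omega=\omega=1/2$.
\item[(B)] Otherwise we fix an odd multiple $\Omega$ of $\omega$ with $\Omega\geq2P(\omega^2+1)$.
\end{itemize}
For odd $m>0$ with $\lambda_m>0$ write
\[
\sqrt{\lambda_m}=m\Omega-\delta_m,\qquad\delta_m=\frac{\omega^2+\eps^2}{m\Omega+\sqrt{\lambda_m}} .
\]
Since $2m\Omega$ and $l$ are odd, $Pm\Omega$ and $(L-\pi)m\Omega$ are integer multiples of $\pi$ of opposite parity. So \eqref{trace} gives
\begin{equation}\label{detune}
\abs{D(\lambda_m)}=\tfrac14\abs[\big]{9\cos(P\delta_m)+\cos((L-\pi)\delta_m)} .
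\end{equation}
In case (B) we have $P\delta_m\leq1/2$ for all $m\geq1$. In case (A) we have $P\delta_m\leq2\pi(\frac32-\sqrt{2-\eps^2})<0.6$ for all $m\geq3$. For all these modes,
\begin{equation}\label{uniform}
\abs{D(\lambda_m)}\geq\tfrac52\cos(0.6)\geq2.05=:2\cosh\kappa_* .
\end{equation}
The remaining mode, $m=1$ in case (A), has $\lambda_1=-\eps^2$ and
\[
D(\lambda_1)=\tfrac94\cosh(P\eps)-\tfrac14\geq2\cosh(P\eps).
\]
From now on let also $\eps\leq\kappa_*/P$. Then Lemma \ref{green} applies to every $\lambda_m$, with $\kappa\geq P\eps$ and $1+\abs{\lambda_m}\geq cm^2$. The Green's functions $g_m=g_{-m}$ therefore satisfy
\begin{equation}\label{key}
\abs{g_m(x,y)}\leq\frac{K(x-y)}{\abs m}\quad\text{for all odd }m,\qquad K(x)=\frac C\eps\,e^{-\eps\abs x}.
\end{equation}

\begin{prop}\label{res}
Hypothesis \ref{gap} holds if and only if $k=l=1$.
\end{prop}

\begin{proof}
For $k=l=1$ use \eqref{uniform}, which is also valid for $\eps=0$. Otherwise $k(l+1)\geq4$. We apply \eqref{detune} with $\Omega=\omega$ and $\eps=0$, for which
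\[
\theta_m:=P\delta_m=\frac{k(l+1)\pi}{2(m+\sqrt{m^2-1})} .
\]
Here $\theta_3>\pi/4$, $\theta_m\to0$, and $\theta_m/\theta_{m+2}\leq(2m+4)/(2m-1)\leq2$ for $m\geq3$. The largest odd $m\geq3$ with $\theta_m\geq\pi/4$ thus has $\theta_m<\pi/2$. For this $m$ we get $\abs{D((m^2-1)\omega^2)}\leq\frac14(9/\sqrt2+1)<2$.
\end{proof}

\section{The inverse of the wave operator}\label{inv}

Equip $\T=\R/2\pi\Z$ with the measure $dt/2\pi$, and $\T\times\R$ with the product of this measure and $p(x)\,dx$. We write $L^q$, $\norm\cdot_q$ and $\langle\cdot,\cdot\rangle$ for the real Lebesgue spaces on $\T\times\R$, their norms and their pairing. For $z=(t,x)$ put
\[
G_z(s,y)=\sum_{m\text{ odd}}g_m(x,y)e^{im(t-s)} .
\]
The Hausdorff-Young inequality $\norm{\sum a_me^{ims}}_{L^4(\T)}\leq\norm a_{\ell^{4/3}}$ and \eqref{key} give
\begin{equation}\label{HY}
\norm{G_z(\cdot,y)}_{L^4(\T)}\leq CK(x-y).
\end{equation}
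Applied to the tails, the same estimate shows that the series converges in $L^4$, uniformly in $z$. Each term is continuous in $z$ by dominated convergence, so $z\mapsto G_z\in L^4$ is continuous. For $f\in L^{4/3}$ we define the continuous function
\begin{equation}\label{G}
Gf(z)=\langle G_z,f\rangle=\sum_{m\text{ odd}}e^{imt}\int_\R g_m(x,y)f_m(y)p(y)\,dy .
\end{equation}

\begin{lem}\label{op}
Let $f\in L^{4/3}$ and $F(y)=\norm{f(\cdot,y)}_{L^{4/3}(\T)}$.
\begin{itemize}
\item[a)] $\max_t\abs{Gf(t,x)}\leq C(K*F)(x)$.
\item[b)] $\norm{Gf}_{4/3}\leq C\eps^{-2}\norm f_{4/3}$ and $\norm{Gf}_\infty\leq C\eps^{-5/4}\norm f_{4/3}$.
\item[c)] $G\colon L^{4/3}\to L^4$ is bounded and symmetric, and it commutes with the shift $x\mapsto x+P$.
\item[d)] If $f_n\rightharpoonup f$ in $L^{4/3}$, then $Gf_n\to Gf$ locally uniformly.
\end{itemize}
\end{lem}

\begin{proof}
Part a) is \eqref{HY} combined with H\"older's inequality on $\T$. Part b) follows by Young's inequality, since $\norm K_{L^1(\R)}\leq C\eps^{-2}$ and $\norm K_{L^4(\R)}\leq C\eps^{-5/4}$. Boundedness in c) follows from b) and
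\begin{equation}\label{interp}
\norm h_4\leq\norm h_\infty^{2/3}\norm h_{4/3}^{1/3},
\end{equation}
and the rest of c) from the symmetries of $g_m$. Part d) holds because $G_z$ stays in a compact subset of $L^4$ when $z$ stays in a compact set, and weak convergence is uniform on compact sets of functionals.
\end{proof}

\section{Analysis of the maximization problem}\label{max}

By Lemma \ref{op} c), the number
\[
\Lambda=\sup\bigl\{\langle Gf,f\rangle:\ \norm f_{4/3}=1\bigr\}
\]
is finite.

\begin{lem}\label{test}
We have $\Lambda>0$. In case (A) we have $\Lambda\geq c\eps^{-3/2}$.
\end{lem}

\begin{proof}
Fix $0\neq\phi\in C_c^\infty(\R)$ and put $\xi(x)=\int_0^xdy/p(y)$. For $a>0$ the function $h(x)=\phi(a\xi(x))$ satisfies \eqref{Kir}, since $ph'=a\phi'(a\xi)$. Let $f=(-h''-\lambda_1h)\cos t$, with $h''$ taken edgewise. By the uniqueness in Lemma \ref{green}, $Gf=h\cos t$. Integrating by parts,
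\[
2\langle Gf,f\rangle=a\norm{\phi'}_{L^2(\R)}^2-\lambda_1\int_\R h^2p\,dx,\qquad\int_\R h^2p\,dx\leq\frac4a\norm\phi_{L^2(\R)}^2 .
\]
Hence $\langle Gf,f\rangle>0$ for large $a$. In case (A) we have $\lambda_1=-\eps^2$, and we take $a=\eps$. Then $\langle Gf,f\rangle\geq c\eps$. Moreover, $\abs f\leq C\eps^2$ and $f$ vanishes for $\abs x\geq C/\eps$, so $\norm f_{4/3}^2\leq C\eps^{5/2}$.
\end{proof}

\begin{lem}\label{attain}
The supremum $\Lambda$ is attained.
\end{lem}

\begin{proof}
Let $\norm{f_n}_{4/3}=1$ and $\langle Gf_n,f_n\rangle\to\Lambda$. Then $\liminf\norm{Gf_n}_4\geq\Lambda>0$, so $\liminf\norm{Gf_n}_\infty>0$ by \eqref{interp} and Lemma \ref{op} b). After shifts by multiples of $P$, the maximum of $\abs{Gf_n}$ over $\T\times[0,P]$ stays away from zero. Pass to a subsequence with $f_n\rightharpoonup f$. Lemma \ref{op} d) gives $Gf\neq0$, so $\theta:=\norm f_{4/3}^{4/3}$ lies in $(0,1]$.

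Let $\chi$ be the indicator function of $\{\abs x\leq R\}$. By the symmetry of $G$,
\[
\langle Gf_n,f_n\rangle=\bigl\langle G((1-\chi)f_n),(1-\chi)f_n\bigr\rangle+\bigl\langle G((2-\chi)f_n),\chi f_n\bigr\rangle .
\]
The first term is at most $\Lambda(1-\norm{\chi f_n}_{4/3}^{4/3})^{3/2}$, and $\liminf\norm{\chi f_n}_{4/3}\geq\norm{\chi f}_{4/3}$. The second term tends to $\langle G((2-\chi)f),\chi f\rangle$ by Lemma \ref{op} d). Letting $n\to\infty$ and then $R\to\infty$, we find
\[
\Lambda\leq\Lambda(1-\theta)^{3/2}+\langle Gf,f\rangle\leq\Lambda\bigl((1-\theta)^{3/2}+\theta^{3/2}\bigr).
\]
The last bracket is less than $1$ for $0<\theta<1$. So $\theta=1$ and $\langle Gf,f\rangle=\Lambda$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Let $f$ be a maximizer. For every $h\in L^{4/3}$ the function $s\mapsto\langle G(f+sh),f+sh\rangle-\Lambda\norm{f+sh}_{4/3}^2$ has a maximum at $s=0$. Differentiation gives $Gf=\Lambda f^{1/3}$, with the real cube root. Thus $w=\Lambda^{-1/2}f^{1/3}\neq0$ satisfies
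\begin{equation}\label{fix}
w=G(w^3),\qquad\norm{w^3}_{4/3}=\Lambda^{-3/2}.
\end{equation}
In particular, $w$ is bounded and continuous. By Lemma \ref{op} a), the function $W(x)=\max_t\abs{w(t,x)}$ obeys
\begin{equation}\label{conv}
W\leq CK*W^3 .
\end{equation}
The same lemma bounds $W$ by the convolution of an $L^4$ function with an $L^{4/3}$ function, so $W(x)\to0$ as $\abs x\to\infty$.

\subsection{Regularity and periodicity}

By \eqref{G}, $w$ has only odd harmonics. This means $w(t+\pi,x)=-w(t,x)$, so the same is true of $w^3$. By Lemma \ref{green}, the coefficients $w_m$ solve \eqref{modes} and \eqref{Kir}. From \eqref{key} we get $\abs{mw_m}\leq2K*\abs{(w^3)_m}$, and Minkowski's inequality yields
\[
\sup_x\norm{w(\cdot,x)}_{H^{r+1}(\T)}\leq C\eps^{-2}\sup_x\norm{w^3(\cdot,x)}_{H^r(\T)},\qquad r=0,1,2,\dots,
\]
where $\norm h_{H^r(\T)}^2=\sum m^{2r}\abs{h_m}^2$ for functions with odd harmonics. The right-hand side is finite for $r=0$. Since $H^r(\T)$ is an algebra for $r\geq1$, it is finite for all $r$ by induction.

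Hence $\sup\abs{w_m}$ and $\sup\abs{(w^3)_m}$ decay faster than any power of $m$. So do $\sup\abs{w_m'}$, by Lemma \ref{green}, and $\sup\abs{w_m''}$, by \eqref{modes}. The Fourier series may therefore be differentiated twice term by term on each closed edge, and $u(t,x)=w(\Omega t,x)$ is a classical solution of \eqref{KG} and \eqref{Kir}. It is symmetric in the semicircles by construction. Property i) holds because $\Omega$ is a multiple of $\omega$.

\subsection{Exponential decay}

We use a standard weighted estimate. Let $0<\beta<\eps$ and $b_n(x)=\min(e^{\beta\abs x},n)$, so that $b_n(x)\leq e^{\beta\abs{x-y}}b_n(y)$. By \eqref{conv},
\[
\sup b_nW\leq B\sup b_nW^3,\qquad B=C\int_\R e^{\beta\abs x}K(x)\,dx<\infty .
\]
Choose $R$ with $BW(x)^2\leq1/2$ for $\abs x\geq R$. Then
\[
\sup b_nW\leq Be^{\beta R}\sup W^3+\tfrac12\sup b_nW .
\]
We absorb the last term, which is finite, and let $n\to\infty$. This shows that $e^{\beta\abs x}W$ is bounded. Since $\beta<\eps$ was arbitrary, ii) follows.

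\subsection{Amplitude and minimal period}\label{amp}

Assume Hypothesis \ref{gap}. By Proposition \ref{res} we are in case (A), so $\Omega=\omega$. Lemma \ref{op} b), \eqref{fix} and Lemma \ref{test} give
\[
\norm w_\infty\leq C\eps^{-5/4}\Lambda^{-3/2}\leq C\eps^{-5/4}\eps^{9/4}=C\eps .
\]
On the other hand, \eqref{conv} implies $\norm w_\infty\leq C\eps^{-2}\norm w_\infty^3$, that is, $\norm w_\infty\geq c\eps$.

Suppose that $w_1\equiv0$. Then the terms $m=\pm1$ may be deleted from $G$ in \eqref{fix}. By \eqref{uniform} and Lemma \ref{green}, the other modes satisfy \eqref{key} with $K(x)=Ce^{-\kappa_*\abs x/P}$. Now \eqref{conv} gives $\norm w_\infty\geq c$, which is impossible for small $\eps$. So $w_1\not\equiv0$, and the minimal period of $u$ is $2\pi/\omega$. This proves iii) and Theorem \ref{main}. \qed

\section{Discussion}\label{disc}

For $(k,l)\neq(1,1)$ our solutions have the smaller period $2\pi/\Omega$. They do not tend to zero with $\eps$, since the last argument of Subsection \ref{amp} then applies to all modes.

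Small breathers of frequency $\omega$ would face an obstruction for these parameters. By the proof of Proposition \ref{res}, some odd $m\geq3$ has $\abs{D(\lambda)}<2$ at $\lambda=(m^2-1)\omega^2-\eps^2$ for all small $\eps$. Every solution $\psi$ of $-\psi''=\lambda\psi$ with \eqref{Kir} is then bounded. Testing the equation for the $m$-th harmonic of an exponentially localized solution with $\psi$ gives
\[
\int_\R(u^3)_m\,\psi\,p\,dx=0 .
\]
Once $\eps$ is fixed, there is no parameter left with which to satisfy these additional conditions. A resonance of the same kind generically excludes small single-bump breathers in homogeneous media \cite{SK,GGSZ}. This is our reason for doubting iii) when $(k,l)\neq(1,1)$, but it is not a proof of nonexistence.

The solutions described in \cite[Section 5]{M} are also even about the midpoint of an edge. This property is not part of \cite[Theorem 1.1]{M}, and we make no such claim for the maximizers.

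\appendix

\section{Floquet theory}\label{app}

We derive \eqref{trace} and prove Lemma \ref{green}, using the classical formula for the Green's matrix of an exponential dichotomy, cf.\ \cite{Cop}. Let $\lambda\geq-1$, $\mu=\sqrt\lambda$ and $\sigma=\sqrt{1+\abs\lambda}$. The equation $-v''-\lambda v=f$ with \eqref{Kir} says that $Y=(v,pv'/\sigma)^T$ is a continuous solution of
\begin{equation}\label{sys}
Y'=\begin{pmatrix}0&\sigma/p\\-\lambda p/\sigma&0\end{pmatrix}Y-\frac{pf}\sigma\begin{pmatrix}0\\1\end{pmatrix}.
\end{equation}
For $f=0$, the transfer matrix along a segment of length $s$ of an edge is
\[
\begin{pmatrix}\cos\mu s&\frac\sigma{p\mu}\sin\mu s\\[2pt]-\frac{p\mu}\sigma\sin\mu s&\cos\mu s\end{pmatrix}.
\]
It is real, has determinant $1$, and is bounded uniformly in $\lambda\geq-1$ and $0\leq s\leq P$. Hence the fundamental matrix $\Phi$ with $\Phi(0)=I$ and its inverse are bounded by $C$ on $[0,P]$. The monodromy matrix $M=\Phi(P)$ satisfies $\Phi(x+nP)=\Phi(x)M^n$. Multiplying the two transfer matrices gives
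\[
\operatorname{tr}M=2\cos\mu L\,\cos\mu\pi-\tfrac52\sin\mu L\,\sin\mu\pi ,
\]
which is \eqref{trace}.

\begin{proof}[Proof of Lemma \ref{green}]
The eigenvalues of $M$ are real numbers $\rho$ and $\rho^{-1}$ with $\abs\rho=e^{-\kappa}$, and $e^\kappa\leq\norm M\leq C$. The eigenprojection belonging to $\rho$ is
\[
\Pi=\frac{M-\rho^{-1}I}{\rho-\rho^{-1}},\qquad\text{so}\qquad\norm\Pi+\norm{I-\Pi}\leq\frac C{\sinh\kappa}\leq\frac C\kappa .
\]
Define
\[
\mathcal G(x,y)=\begin{cases}\Phi(x)\Pi\Phi(y)^{-1},&x>y,\\-\Phi(x)(I-\Pi)\Phi(y)^{-1},&x<y.\end{cases}
\]
Since $M\Pi=\rho\Pi$ and $M(I-\Pi)=\rho^{-1}(I-\Pi)$, reducing $x$ and $y$ modulo $P$ gives
\[
\mathcal G(x+P,y+P)=\mathcal G(x,y),\qquad\norm{\mathcal G(x,y)}\leq C\kappa^{-1}e^{-\kappa\abs{x-y}/P}.
\]
Across the diagonal $\mathcal G$ jumps by $I$. Therefore
\[
Y(x)=-\frac1\sigma\int_\R\mathcal G(x,y)\begin{pmatrix}0\\1\end{pmatrix}f(y)p(y)\,dy
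\]
is a bounded solution of \eqref{sys}. It is the only one, because $(M^nY_0)_{n\in\Z}$ is unbounded for $Y_0\neq0$. Its first component identifies $g=-\mathcal G_{12}/\sigma$, which is continuous because the jump matrix is diagonal. Its second component gives the bound on $v'$.

Finally, the adjugates satisfy $\adj\Phi=\Phi^{-1}$ and $\adj\Pi=I-\Pi$, so $\mathcal G(y,x)=-\adj\mathcal G(x,y)$. Taking the adjugate of a $2\times2$ matrix changes the sign of its $(1,2)$ entry. Hence $g(y,x)=g(x,y)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} S. Alama and Y. Y. Li, Existence of solutions for semilinear elliptic equations with indefinite linear part, J. Differential Equations 96 (1992), 89--115.

\bibitem{BK} G. Berkolaiko and P. Kuchment, \emph{Introduction to Quantum Graphs}, American Mathematical Society, 2013.

\bibitem{BCLS} C. Blank, M. Chirilus-Bruckner, V. Lescarret and G. Schneider, Breather solutions in periodic media, Comm. Math. Phys. 302 (2011), 815--841.

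\bibitem{BCN} H. Brezis, J.-M. Coron and L. Nirenberg, Free vibrations for a nonlinear wave equation and a theorem of P. Rabinowitz, Comm. Pure Appl. Math. 33 (1980), 667--684.

\bibitem{Cop} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Mathematics 629, Springer, 1978.

\bibitem{Den} J. Denzler, Nonpersistence of breather families for the perturbed sine Gordon equation, Comm. Math. Phys. 158 (1993), 397--430.

\bibitem{GGSZ} O. M. L. Gomide, M. Guardia, T. M. Seara and C. Zeng, On small breathers of nonlinear Klein-Gordon equations via exponentially small homoclinic splitting, arXiv:2107.14566.

\bibitem{HKS} H.-P. Heinz, T. K\"upper and C. A. Stuart, Existence and bifurcation of solutions for nonlinear perturbations of the periodic Schr\"odinger equation, J. Differential Equations 100 (1992), 341--354.

\bibitem{HOR} J. Henninger, S. Ohrem and W. Reichel, Breather solutions for semilinear wave equations, arXiv:2505.13336.

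\bibitem{HR} A. Hirsch and W. Reichel, Real-valued, time-periodic localized weak solutions for a semilinear wave equation with periodic potentials, Nonlinearity 32 (2019), 1408--1439.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

\bibitem{M} D. Maier, Construction of breather solutions for nonlinear Klein-Gordon equations on periodic metric graphs, arXiv:1812.02012. All references and comments concern this arXiv version.

\bibitem{MRS} D. Maier, W. Reichel and G. Schneider, Breather solutions for a semilinear Klein-Gordon equation on a periodic metric graph, arXiv:2211.08108.

\bibitem{MS} R. Mandel and D. Scheider, Variational methods for breather solutions of nonlinear wave equations, Nonlinearity 34 (2021), no.~6; arXiv:2009.02028.

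\bibitem{PS} D. Pelinovsky and G. Schneider, Bifurcations of standing localized waves on periodic graphs, Ann. Henri Poincar\'e 18 (2017), 1185--1211.

\bibitem{SK} H. Segur and M. D. Kruskal, Nonexistence of small-amplitude breather solutions in $\phi^4$ theory, Phys. Rev. Lett. 58 (1987), 747--750.

\end{thebibliography}

\end{document}
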